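\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Example}{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vd}{\nabla^{\mathrm v}}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of sharp stability for tensor tomography]{A short proof of the sharp stability estimate for tensor tomography in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
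We give a short proof of the $L^2\to H^{1/2}_T$ stability estimate of Paternain and Salo for the geodesic X-ray transform of solenoidal tensors in non-positive curvature, for all ranks and dimensions. The proof combines the divergence theorem with an elementary inequality on the sphere, weighted so that it telescopes. As in the original proof, the $H^{1/2}_T$-norm is taken after extending the data by zero. An example shows that the estimate is false for the restriction norm that appears in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

An estimate of Paternain and Salo \cite{PS21} controls the solenoidal part of a tensor field in $L^2$ by half a derivative of its X-ray transform. At the exponent $1/2$ it matters how the data are continued past the rays tangent to the boundary, and this is already visible in the Euclidean disc.

\begin{Example}
For $(x,v)\in\Sph^1\times\Sph^1$ put $\mu=\ip{x}{v}$. The oriented chords of the unit disc correspond to the half $\{\mu\le0\}$ of this torus. It is classical that $(1-\abs y^2)^{-1/2}$ has integral $\pi$ over every chord. Its smooth approximation $f_\eps(y)=(1+\eps^2-\abs y^2)^{-1/2}$ has chord integrals
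\[
\int_{-\abs\mu}^{\abs\mu}\frac{dt}{\sqrt{\eps^2+\mu^2-t^2}}=\pi-2h_\eps,
\qquad h_\eps:=\arctan\frac{\eps}{\abs\mu}.
\]
The function $h_\eps$ is Lipschitz on the whole torus, where $h_\eps\le\min(\pi/2,\eps/\abs\mu)$ and $\abs{\p_xh_\eps}\le\eps/(\eps^2+\mu^2)$. Hence $\norm{h_\eps}_{L^2}=O(\eps^{1/2})$ and $\norm{\p_xh_\eps}_{L^2}=O(\eps^{-1/2})$. By the interpolation inequality, $\pi-2h_\eps$ stays bounded in $L^2(\Sph^1_v;H^{1/2}(\Sph^1_x))$ as $\eps\to0$. On the other hand,
\[
\norm{f_\eps}_{L^2}^2=\pi\log(1+\eps^{-2})\longrightarrow\infty.
\]
Thus half a derivative of an arbitrary extension of the data does not control the function. The extension that works is the one by zero.
\end{Example}

We turn to the general setting. Let $(M,g)$ be a compact Riemannian manifold of dimension $d\ge2$ with smooth boundary and outer unit normal $\nu$. Its unit sphere bundle $SM$ has boundary $\p SM=\p_+SM\cup\p_-SM$, where $\p_\pm SM$ is the part on which $\pm\ip v\nu\le0$. Integrals over $SM$ and $\p SM$ use the Riemannian measures of the base and the fibres. We write $\gamma_{x,v}$ for the geodesic with initial data $(x,v)$ and $\tau(x,v)$ for its exit time. A symmetric $m$-tensor field $f$ gives the function $\ell_mf(x,v)=f_x(v,\dots,v)$ on $SM$.

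\begin{Definition}
If $\tau$ is finite, the \emph{geodesic X-ray transform} of $f$ is
\[
I_mf(x,v)=\int_0^{\tau(x,v)}\ell_mf(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))\,dt,\qquad (x,v)\in\p_+SM.
\]
\end{Definition}

Let $d^s$ be the symmetrized covariant derivative. The transform annihilates the \emph{potential} tensors $d^sp$, where $p\in H^1$ and $p|_{\p M}=0$. The \emph{solenoidal part} $f_s$ is the projection of $f$ onto their orthogonal complement in $L^2$ (see \cite{Sh94}). For $m=0$ one has $f_s=f$.

The norms on the data are those of \cite{PS21}. At a point of $\p M$ choose an orthonormal basis $e_1,\dots,e_d$ with $e_d=\nu$, and let $H_j$ be the horizontal lift of $e_j$ to $SM$. The space $H^1_T(\p SM)$ is the completion of $C^\infty(\p SM)$ for
\[
\norm{u}_{H^1_T}^2=\int_{\p SM}\Big(\abs u^2+\sum_{j<d}\abs{H_ju}^2\Big),
\]
and $H^1_{T,0}(\p_+SM)$ is the completion of $C^\infty_c((\p_+SM)^{\rm int})$ for the same norm. Complex interpolation halfway between these spaces and $L^2$ gives $H^{1/2}_T(\p SM)$ and $H^{1/2}_{T,0}(\p_+SM)$. Let $E_0$ be extension by zero from $\p_+SM$ to $\p SM$. Our purpose is to give a simple proof of the following result.

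\begin{Theorem}[Paternain--Salo]\label{thm:main}
Suppose that $(M,g)$ is compact and simply connected, that $\p M$ is strictly convex, and that the sectional curvature is non-positive. For each $m\ge0$ there is $C>0$ such that all $f\in H^1(S^m(T^*M))$ satisfy
\begin{equation}\label{eq:main}
\norm{f_s}_{L^2}\le C\norm{E_0I_mf}_{H^{1/2}_T(\p SM)}\le C\norm{I_mf}_{H^{1/2}_{T,0}(\p_+SM)}.
\end{equation}
The first inequality holds for all $f\in H^{1/2}(S^m(T^*M))$.
\end{Theorem}

This is the main theorem of \cite{PS21} in the form in which it is proved there. The first bound is \cite[Theorem 6.6]{PS21}, and the second is the conclusion reached in the proof of \cite[Theorem 1.3]{PS21}. The \emph{statement} of that theorem uses instead the interpolation space between $L^2(\p_+SM)$ and the space of all restrictions of functions in $H^1_T(\p SM)$. Read literally in this way it is false: restriction maps $H^{1/2}_T(\p SM)$ boundedly into that space, so the functions $I_0f_\eps$ of the Example are bounded in it. The restriction norm can be used if $f$ is supported in a fixed compact subset of the interior (Remark \ref{rem:support}).

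The proof runs as follows. Let $u=\sum u_l$ be the expansion in spherical harmonics of a smooth function on $SM$, and let $X=X_-+X_+$ be the corresponding splitting of the geodesic vector field. The divergence theorem on $M$ and Bessel's inequality on a sphere give
\begin{equation}\label{eq:key}
c_{l-1}\norm{X_-u_l}^2-c_{l+1}\norm{X_+u_l}^2\le\frac{B(u_l,u_l)}{l+d-2},\qquad l\ge1,
\end{equation}
with explicit weights $c_k\in[1,2]$. The boundary form $B$ contains one tangential horizontal derivative and one vertical derivative, and the denominator cancels the latter. When $u$ solves the transport equation, the left hand sides telescope.

\subsection{Related results and comparison of the proofs}
Under the hypotheses of Theorem \ref{thm:main}, injectivity on solenoidal tensors and a conditional estimate with the $H^1$-norm of the data are due to Pestov and Sharafutdinov \cite{PS88,Sh94}. Estimates with half a derivative were found by Boman and Sharafutdinov \cite{BS18} for convex Euclidean domains, and by Assylbekov and Stefanov \cite{AS20}, through microlocal analysis, for simple manifolds and $m\le2$ (assuming injectivity if $m=2$). Monard \cite{Mo20} treats discs of constant curvature, and his survey \cite{Mo23} discusses the role of boundary behaviour.

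The closest work is \cite{PS21}, together with its version for surfaces in \cite[Chapter 7]{PSU23}. From \cite{PS21} we keep the plan of working one degree at a time, dividing by a factor of size $l$, and interpolating a symmetric boundary form. Inequalities between $X_-$ and $X_+$ go back to Guillemin and Kazhdan \cite{GK80}. They were sharpened in \cite{PSU15} and summed with weights in \cite{PS18}. The identity in Section \ref{sec:identity} is Gauduchon's Weitzenb\"ock formula \cite{Ga91,SW10} with its boundary term retained. Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS23} showed that this formula is equivalent to the localized Pestov identity. We derive it directly, so no energy identity is quoted.

The argument is shorter than that of \cite{PS21} in three places.
\begin{enumerate}
\item No frequency localization theorem is needed. In \cite[Section 4]{PS21} the boundary term is localized by means of Hodge theory on the fibres and a result of \cite{PS18} on the curvature term, and in \cite[Lemma 6.5]{PS21} the $H^1_T$-norm is localized through a limit over collars. We only use that a horizontal derivative preserves the degree, an elementary fact also noted in the proof of that lemma.
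\item The weights $c_k$ make the sum over $l$ telescope exactly. This replaces an iteration, the bounds from \cite{PSU15} on the resulting infinite products, and a case analysis in $d$. The constant in the transport estimate is still $1$.
\item We reach $f_s$ through its minimizing property (compare the use of the Dirichlet principle in \cite{BS18}), with no normal traces or absorption. By working first with compactly supported tensors we also avoid the $H^1$ regularity theory for the transport equation.
\end{enumerate}

\section{Geometric preliminaries}\label{sec:prelim}

The material in this section is standard; see \cite{PSU23}. Functions are real valued, and spaces are complexified for interpolation.

\medskip
\noindent{\bf Vertical derivatives.}
Let $\vd u(x,v)\in\{v\}^\perp$ be the gradient of $u$ on the sphere $S_xM$. Given a local orthonormal frame $e_1,\dots,e_d$, put
\[
v_i=\ip v{e_i},\qquad \p_iu=\ip{\vd u}{e_i},\qquad V_{ij}=v_i\p_j-v_j\p_i.
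\]
The field $V_{ij}$ generates rotations of $S_xM$, so its adjoint in $L^2(S_xM)$ is $-V_{ij}=V_{ji}$. By Lagrange's identity,
\begin{equation}\label{eq:lagrange}
\sum_{i<j}\abs{V_{ij}u}^2=\abs{\vd u}^2.
\end{equation}

\medskip
\noindent{\bf Spherical harmonics.}
We write $u_l$ for the fibrewise projection of $u$ onto the spherical harmonics of degree $l$. On these the non-negative Laplacian $\Delta$ of the sphere has eigenvalue $\lambda_l=l(l+d-2)$. Multiplying a harmonic of degree $l$ by $v_i$ gives a sum of harmonics of degrees $l-1$ and $l+1$. At each point, $\ell_m$ is an isomorphism from symmetric $m$-tensors onto the sums of harmonics of degrees $m,m-2,\dots$.

\medskip
\noindent{\bf Horizontal derivatives.}
The horizontal lift $H_i$ of $e_i$ differentiates in the direction $e_i$ while $v$ moves by parallel transport. The geodesic vector field is $X=\sum v_iH_i$, and $X\ell_{m-1}=\ell_md^s$.

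Call the frame \emph{normal at $x$} if all $\nabla e_i$ vanish at $x$. If the fibres near $x$ are identified with $\Sph^{d-1}$ through such a frame, then on $S_xM$ the field $H_i$ is just differentiation in the base variable. There it commutes with $V_{jk}$, with integration over the fibre and with the projections $u\mapsto u_l$. On $S_xM$ we also have the Ricci identity
\begin{equation}\label{eq:ricci}
[H_i,H_j]u=-\ip{R(e_i,e_j)v}{\vd u}.
\end{equation}
Our sign convention is that non-positive curvature means $\ip{R(\xi,v)v}{\xi}\le0$. The relation
\begin{equation}\label{eq:commute}
H_i(u_l)=(H_iu)_l
\end{equation}
involves only the value of $e_i$ at $x$, so it holds in every frame. It follows that $Xu_l=X_-u_l+X_+u_l$, where $X_\pm u_l$ has degree $l\pm1$ and $X_-u_0=0$. It also follows that, for $u\in C^\infty(SM)$,
\begin{equation}\label{eq:decay}
\sum_l\norm{X_-u_l}_{L^2(SM)}^2\le\sum_l\norm{Xu_l}_{L^2(SM)}^2\le\int_{SM}\sum_i\abs{H_iu}^2<\infty.
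\end{equation}

\section{Weitzenb\"ock identity with boundary term}\label{sec:identity}

For smooth maps $a,a':S_xM\to T_xM$ with components $a_i,a'_i$, define
\[
Q(a,a')=\sum_{i,j}\int_{S_xM}(V_{ij}a_j)\,a'_i.
\]
This form does not depend on the frame, and it is symmetric because $V_{ij}^*=V_{ji}$. We apply it to the horizontal gradient $Hu=\sum(H_iu)e_i$. Using bases with $e_d=\nu$, we also define
\[
B(u,w)=\int_{\p SM}\sum_{j<d}(H_ju)(V_{jd}w),
\]
which depends only on the restrictions of $u$ and $w$ to $\p SM$.

\begin{Proposition}\label{prop:identity}
On any compact $(M,g)$ with smooth boundary, all $u,w\in C^\infty(SM)$ satisfy
\[
\int_MQ(Hu,Hw)-\int_{SM}\ip{R(\vd w,v)v}{\vd u}=B(u,w).
\]
In particular $B$ is symmetric on $C^\infty(\p SM)$.
\end{Proposition}

\begin{proof}
Consider the vector field on $M$ given, independently of the frame, by
\[
Y(x)=\sum_{i,j}\Big(\int_{S_xM}(V_{ij}H_ju)\,w\Big)e_i.
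\]
Differentiate in a frame normal at $x$. Moving $V_{ij}$ onto $w$ in the term with two derivatives $H_iH_j$, and using $V_{ij}=-V_{ji}$, we get
\[
\dv Y=Q(Hu,Hw)-\frac12\sum_{i,j}\int_{S_xM}([H_i,H_j]u)\,V_{ij}w.
\]
Since $\frac12\sum_{i,j}(V_{ij}w)R(e_i,e_j)=R(v,\vd w)$, formula \eqref{eq:ricci} turns this into
\[
\dv Y=Q(Hu,Hw)-\int_{S_xM}\ip{R(\vd w,v)v}{\vd u}.
\]
On the boundary take $e_d=\nu$. As $V_{dd}=0$ and $V_{dj}^*=V_{jd}$, we have $\int_{\p M}\ip Y\nu=B(u,w)$. The identity is now the divergence theorem. Its left hand side is symmetric in $u$ and $w$, and every smooth function on $\p SM$ extends smoothly to $SM$, so $B$ is symmetric.
\end{proof}

Symmetry lets us share the horizontal derivative in $B$ equally between the two arguments.

\begin{Lemma}\label{lem:boundary}
For $u\in C^\infty(\p SM)$ and $1\le k\le N$,
\[
\sum_{l=k}^N\frac{B(u_l,u_l)}{l+d-2}\le\norm u_{H^{1/2}_T(\p SM)}^2.
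\]
\end{Lemma}

\begin{proof}
All norms are on $\p SM$. By \eqref{eq:lagrange} and $\lambda_l\le(l+d-2)^2$,
\[
\abs{B(u_l,w_l)}\le\norm{u_l}_{H^1_T}\norm{\vd w_l}_{L^2}\le(l+d-2)\norm{u_l}_{H^1_T}\norm{w_l}_{L^2}.
\]
By \eqref{eq:commute}, $\sum_l\norm{u_l}_{H^1_T}^2=\norm u_{H^1_T}^2$. The Cauchy--Schwarz inequality shows that the form $\widetilde B(u,w)=\sum_{l=k}^NB(u_l,w_l)/(l+d-2)$ satisfies the first of the bounds
\[
\abs{\widetilde B(u,w)}\le\norm u_{H^1_T}\norm w_{L^2},\qquad
\abs{\widetilde B(u,w)}\le\norm u_{L^2}\norm w_{H^1_T},
\]
and the second follows by symmetry. A bilinear form of norm at most $1$ on $A_0\times A_0'$ and on $A_1\times A_1'$ has norm at most $1$ on $[A_0,A_1]_{1/2}\times[A_0',A_1']_{1/2}$ \cite[Theorem 4.4.1]{BL76}. Hence $\abs{\widetilde B(u,u)}\le\norm u_{H^{1/2}_T}^2$.
\end{proof}

\section{An inequality on the sphere}\label{sec:sphere}

In this section we work on a single fibre, identified with $\Sph^{d-1}$. Norms, inner products, $\nabla$ and $\dv$ refer to this sphere. Set
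\[
\theta_0=0,\qquad\theta_k=\frac k{k+d-2}\quad(k\ge1),\qquad c_k=1+\theta_k\in[1,2].
\]

\begin{Lemma}\label{lem:sphere}
Let the components of $a:\Sph^{d-1}\to\mathbb R^d$ be spherical harmonics of degree $l\ge1$. Write $\phi=\ip av=\phi_-+\phi_+$, where $\phi_\pm$ has degree $l\pm1$. Then
\[
Q(a,a)\ge(l+d-2)\big(c_{l-1}\norm{\phi_-}^2-c_{l+1}\norm{\phi_+}^2\big).
\]
\end{Lemma}

\begin{proof}
Let $b=a-\phi v$ be the part of $a$ tangent to the sphere. From $\p_iv_j=\delta_{ij}-v_iv_j$ we obtain
\begin{equation}\label{eq:two}
\sum_j\p_ja_j=\dv b+(d-1)\phi,\qquad\sum_jv_j\nabla a_j=\nabla\phi-b.
\end{equation}
The integrand of $Q(a,a)$ is therefore $\phi(\dv b+(d-1)\phi)-\ip b{\nabla\phi-b}$, and
\begin{equation}\label{eq:Q}
Q(a,a)=\norm b^2-2(b,\nabla\phi)+(d-1)\norm\phi^2.
\end{equation}
The product rule applied to $\phi=\sum v_ja_j$ gives $\Delta\phi=(\lambda_l+d-1)\phi-2\sum_j\p_ja_j$. Together with \eqref{eq:two} this yields
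\[
\dv b=\tfrac12(\lambda_l-d+1-\Delta)\phi=(l-1)\phi_--(l+d-1)\phi_+,
\]
so that
\begin{equation}\label{eq:pairings}
(b,\nabla\phi_-)=-(l-1)\norm{\phi_-}^2,\qquad(b,\nabla\phi_+)=(l+d-1)\norm{\phi_+}^2.
\end{equation}
The fields $\nabla\phi_\pm$ are orthogonal in $L^2$, with squared norms $\lambda_{l\pm1}\norm{\phi_\pm}^2$. Bessel's inequality for those of them that are nonzero reads
\begin{equation}\label{eq:bessel}
\norm b^2\ge\theta_{l-1}\norm{\phi_-}^2+\theta_{l+1}^{-1}\norm{\phi_+}^2.
\end{equation}
(For $l=1$ we have $\nabla\phi_-=0$, in agreement with $\theta_0=0$.) Since $\theta_{l+1}\le1$, we may replace $\theta_{l+1}^{-1}$ by $\theta_{l+1}$ here. Substituting in \eqref{eq:Q} and using \eqref{eq:pairings}, we find
\[
Q(a,a)\ge(2l+d-3+\theta_{l-1})\norm{\phi_-}^2-(2l+d-1-\theta_{l+1})\norm{\phi_+}^2.
\]
Because $(k+d-2)\theta_k=k$ for all $k\ge0$, the two brackets equal $(l+d-2)c_{l-1}$ and $(l+d-2)c_{l+1}$.
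\end{proof}

\begin{Remark}
Keeping $\theta_{l+1}^{-1}$ in \eqref{eq:bessel} would lead to the constants of the localized Pestov identity \cite[Proposition 4.1]{PS21}. The small loss accepted above is what makes both coefficients come from the single sequence $c_k$. For $d=2$ nothing is lost.
\end{Remark}

\section{Stability for the transport equation}\label{sec:transport}

From now on $\norm{\,\cdot\,}$ is the norm of $L^2(SM)$. The next result is the estimate of \cite[Theorem 5.1]{PS21}, with the same constant.

\begin{Theorem}\label{thm:transport}
Let $(M,g)$ be compact, with smooth boundary and non-positive sectional curvature, and let $k\ge1$. If $u\in C^\infty(SM)$ and $(Xu)_l=0$ for all $l>k$, then
\[
\norm{X_-u_k}^2+\norm{X_-u_{k+1}}^2\le\norm u_{H^{1/2}_T(\p SM)}^2.
\]
\end{Theorem}

\begin{proof}
Proposition \ref{prop:identity} and the sign of the curvature give $\int_MQ(Hu_l,Hu_l)\le B(u_l,u_l)$. By \eqref{eq:commute}, Lemma \ref{lem:sphere} applies on each fibre to $a=Hu_l$, for which $\phi_\pm=X_\pm u_l$. This proves \eqref{eq:key}.

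For $l\ge k$ we have $X_+u_l+X_-u_{l+2}=(Xu)_{l+1}=0$. In terms of $y_l=c_{l-1}\norm{X_-u_l}^2$, inequality \eqref{eq:key} thus says
\[
y_l-y_{l+2}\le\frac{B(u_l,u_l)}{l+d-2}.
\]
Summing over $k\le l\le N$ and using Lemma \ref{lem:boundary}, we get
\[
y_k+y_{k+1}\le y_{N+1}+y_{N+2}+\norm u_{H^{1/2}_T(\p SM)}^2.
\]
All the weights lie in $[1,2]$, and $y_N\to0$ by \eqref{eq:decay}. Letting $N\to\infty$ completes the proof.
\end{proof}

\section{Stability for the solenoidal part}\label{sec:solenoidal}

Let $(M,g)$ be as in Theorem \ref{thm:main}. We use three textbook facts.
\begin{enumerate}
\item[(a)] The exit time $\tau$ is finite and continuous on $SM$, smooth outside $S(\p M)$, and zero on $\p_-SM\supset S(\p M)$. Its restriction to $\p_+SM$ is smooth \cite[Chapter 3]{PSU23}.
\item[(b)] For $k=0,1$ the map $I_m:H^k(S^m(T^*M))\to H^k(\p_+SM)$ is bounded \cite[Theorem 4.2.1]{Sh94}.
\item[(c)] The trace $H^1(M)\to H^{1/2}(\p M)$ has a bounded right inverse, and $C_c^\infty(M^{\rm int})$ is dense in $H^{1/2}(M)=[L^2(M),H^1(M)]_{1/2}$ \cite[Chapter 1, Theorems 8.3 and 11.1]{LM72}. Both statements pass to tensor fields by a partition of unity.
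\end{enumerate}

For $m\ge1$ and a function $u$ on $SM$ or $\p SM$, define a field $Lu$ of symmetric $(m-1)$-tensors by
\[
\ell_{m-1}Lu=u_{m-1}+u_{m-3}+\cdots.
\]

\begin{Lemma}\label{lem:low}
We have $\norm{Lu}_{H^{1/2}(\p M)}\le C\norm u_{H^{1/2}_T(\p SM)}$.
\end{Lemma}

\begin{proof}
At every point and in every orthonormal frame, $L$ is given by the same bounded map $L^2(\Sph^{d-1})\to S^{m-1}(\mathbb R^d)$. Differentiating in a normal frame shows that $\nabla_{e_j}(Lu)=L(H_ju)$. So $L$ is bounded $L^2(\p SM)\to L^2(\p M)$ and $H^1_T(\p SM)\to H^1(\p M)$, and we interpolate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $f$ is smooth and compactly supported in $M^{\rm int}$, and put
\[
u(x,v)=-\int_0^{\tau(x,v)}\ell_mf(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))\,dt.
\]
By (a), geodesics starting near $S(\p M)$ exit before reaching the support of $f$. Hence $u$ vanishes near $S(\p M)$ and is smooth on all of $SM$. It satisfies
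\[
Xu=\ell_mf,\qquad u|_{\p SM}=-E_0I_mf.
\]
Theorem \ref{thm:transport} with $k=m+1$ gives
\begin{equation}\label{eq:top}
\norm{X_-u_{m+1}}\le\norm{E_0I_mf}_{H^{1/2}_T(\p SM)}.
\end{equation}
If $m=0$, then $X_-u_1=\ell_0f$ and this is the first inequality in \eqref{eq:main}. If $m\ge1$, let $q=Lu$. Adding the components of $Xu=\ell_mf$ of degrees $m,m-2,\dots$ gives $\ell_mf=X\ell_{m-1}q+X_-u_{m+1}$, that is,
\[
\ell_m(f-d^sq)=X_-u_{m+1}.
\]
By (c) there is a symmetric tensor field $r\in H^1$ with $r=q$ on $\p M$ and $\norm r_{H^1}\le C\norm q_{H^{1/2}(\p M)}$. Since $d^s(q-r)$ is potential, $f_s$ is an orthogonal projection of $f-d^s(q-r)$. Therefore
\[
\norm{f_s}_{L^2}\le\norm{f-d^sq}_{L^2}+\norm{d^sr}_{L^2}\le C\norm{X_-u_{m+1}}+C\norm q_{H^{1/2}(\p M)},
\]
and the first inequality in \eqref{eq:main} follows from \eqref{eq:top} and Lemma \ref{lem:low}.

We now remove the assumption on $f$. If $f$ is smooth on $M$, then by (a) the function $I_mf$ is smooth on $\p_+SM$ and vanishes on its boundary $S(\p M)$. By (b) and density, $I_m$ maps $H^1$ boundedly into $H^1_0(\p_+SM)\subset H^1_{T,0}(\p_+SM)$. The map $E_0$ is isometric on $L^2(\p_+SM)$ and on $H^1_{T,0}(\p_+SM)$. Interpolation gives bounded maps
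\[
H^{1/2}(S^m(T^*M))\xrightarrow{\ I_m\ }H^{1/2}_{T,0}(\p_+SM)\xrightarrow{\ E_0\ }H^{1/2}_T(\p SM),
\]
the second of norm at most $1$. This proves the second inequality in \eqref{eq:main}. It also shows that both sides of the first are continuous in $f\in H^{1/2}$, so that inequality extends to all such $f$ by the density statement in (c).
\end{proof}

\begin{Remark}\label{rem:support}
Let $K\subset M^{\rm int}$ be compact, and choose $\chi\in C_c^\infty((\p_+SM)^{\rm int})$ equal to $1$ on the geodesics that meet $K$. The map $h\mapsto E_0(\chi h)$ is bounded for the $L^2$-norms, and from the restrictions of $H^1_T(\p SM)$ to $H^1_T(\p SM)$. It sends $I_mf$ to $E_0I_mf$ when $f$ is supported in $K$. By interpolation, for such $f$ the estimate also holds with the restriction norm of \cite[Theorem 1.3]{PS21}, with a constant depending on $K$.
\end{Remark}

\begin{thebibliography}{CLMS23}

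\bibitem[AS20]{AS20} Y. Assylbekov, P. Stefanov, {\it Sharp stability estimate for the geodesic ray transform}, Inverse Problems {\bf 36} (2020) 025013.

\bibitem[BL76]{BL76} J. Bergh, J. L\"ofstr\"om, Interpolation spaces. Springer, 1976.

\bibitem[BS18]{BS18} J. Boman, V. Sharafutdinov, {\it Stability estimates in tensor tomography}, Inverse Probl. Imaging {\bf 12} (2018) 1245--1262.

\bibitem[CLMS23]{CLMS23} M. Ceki\'c, T. Lefeuvre, A. Moroianu, U. Semmelmann, {\it Correspondence between Pestov and Weitzenb\"ock identities}, arXiv:2305.01092.

\bibitem[Ga91]{Ga91} P. Gauduchon, {\it Structures de Weyl et th\'eor\`emes d'annulation sur une vari\'et\'e conforme autoduale}, Ann. Scuola Norm. Sup. Pisa {\bf 18} (1991) 563--629.

\bibitem[GK80]{GK80} V. Guillemin, D. Kazhdan, {\it Some inverse spectral results for negatively curved $n$-manifolds}, Proc. Sympos. Pure Math. {\bf 36} (1980) 153--180.

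\bibitem[LM72]{LM72} J.-L. Lions, E. Magenes, Non-homogeneous boundary value problems and applications, vol.\ I. Springer, 1972.

\bibitem[Mo20]{Mo20} F. Monard, {\it Functional relations, sharp mapping properties and regularization of the X-ray transform on disks of constant curvature}, SIAM J. Math. Anal. {\bf 52} (2020), arXiv:1910.13691.

\bibitem[Mo23]{Mo23} F. Monard, {\it Non-standard Sobolev scales and the mapping properties of the X-ray transform on manifolds with strictly convex boundary}, arXiv:2308.02367.

\bibitem[PS18]{PS18} G.P. Paternain, M. Salo, {\it Carleman estimates for geodesic X-ray transforms}, arXiv:1805.02163.

\bibitem[PS21]{PS21} G.P. Paternain, M. Salo, {\it A sharp stability estimate for tensor tomography in non-positive curvature}, Math. Z. {\bf 298} (2021) 1323--1344. Statements and numbering refer to arXiv:2001.04334.

\bibitem[PSU15]{PSU15} G.P. Paternain, M. Salo, G. Uhlmann, {\it Invariant distributions, Beurling transforms and tensor tomography in higher dimensions}, Math. Ann. {\bf 363} (2015) 305--362.

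\bibitem[PSU23]{PSU23} G.P. Paternain, M. Salo, G. Uhlmann, Geometric inverse problems, with emphasis on two dimensions. Cambridge University Press, 2023.

\bibitem[PS88]{PS88} L. Pestov, V.A. Sharafutdinov, {\it Integral geometry of tensor fields on a manifold of negative curvature}, Siberian Math. J. {\bf 29} (1988) 427--441.

\bibitem[SW10]{SW10} U. Semmelmann, G. Weingart, {\it The Weitzenb\"ock machine}, Compos. Math. {\bf 146} (2010) 507--540.

\bibitem[Sh94]{Sh94} V.A. Sharafutdinov, Integral geometry of tensor fields. VSP, Utrecht, 1994.

\end{thebibliography}

\end{document}
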